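\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal Dimension and Sparsity for Restricted Isometries]{Optimal Dimension and Sparsity for Restricted Isometries\\ via Balanced Hashing}
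\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A restricted isometry of order $k$ is an $m\times n$ matrix that embeds all $k$-dimensional coordinate subspaces at once. Gaussian matrices achieve distortion $\eps$ with $m=O(k\log(en/k)/\eps^2)$ rows, while randomly sampled Walsh rows require an extra factor $\log k$. Nelson, Price and Wootters (SODA 2014) proposed using a signed sum of $B$ sampled rows as each measurement, and asked how large $B$ has to be.

We determine the trade-off. For every bounded orthonormal system, it suffices to take
\[
m=O\Big(\frac{k\log(en/k)}{\eps^2}\Big(1+\frac{\log (2k/\eps)}{B}\Big)\Big).
\]
For the Walsh system and constant $\eps$, this is optimal for every $B$. Thus $\Theta(\log k)$ non-zeros per row are necessary and sufficient to reach the Gaussian dimension.

The bound follows from a theorem about deterministic matrices. Take any restricted isometry with bounded entries, split its rows at random into $m$ groups of equal size, and add up each group with random signs. We prove that the distortion grows by only $O(\sqrt{k\log(en/k)/m})$, whatever the size of the groups. Groups of size two already show that a random signed pairing of any bounded orthonormal basis gives a Kashin splitting with constant distortion. No splitting of the Walsh basis into two subsets has this property.
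\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A subspace embedding is a matrix with few rows that nearly preserves the norm of every vector in a given subspace. In numerical linear algebra one subspace is usually enough. Compressed sensing and the theory of Euclidean sections need a single matrix that works for exponentially many subspaces, and the standard form of this requirement is due to Cand\`es and Tao \cite{CT06}.

\begin{definition}
The \emph{restricted isometry constant} of order $k$ of $\Psi\in\C^{m\times n}$ is
\[
\eps_k(\Psi)=\max\big\{\,\big|\|\Psi x\|^2-1\big|\ :\ \|x\|=1,\ x\text{ has at most $k$ non-zero entries}\,\big\}.
\]
\end{definition}

Gaussian matrices achieve distortion $\eps$ with $O(d/\eps^2)$ rows on one $d$-dimensional subspace, and with $O(k\log(en/k)/\eps^2)$ rows on all $k$-sparse vectors. The cheapest alternative is to sample rows, and in both settings it costs a logarithmic factor because of the coupon collector problem.

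For one subspace, this factor can be removed by sparse mixing. Chenakkod, Derezi\'nski, Dong and Rudelson \cite{CDDR} showed that the Gaussian dimension is recovered when every measurement is a signed sum of $O(\log^4(d)/\eps^4)$ sampled rows, and they proved a similar theorem for oblivious sparse embeddings. After further progress \cite{CDD25,CDD26}, Heidary \cite{Hei} obtained the oblivious parameters conjectured by Nelson and Nguyen \cite{NN13}. In all of these results the sparsity grows at least linearly in $\log(1/\delta)$, where $\delta$ is the failure probability. A union bound over $\binom nk$ subspaces therefore destroys the sparsity.

For sparse vectors, the cost of plain sampling is now understood. Burstein, Iosevich and Krause \cite{BIK} proved that $O_\eps(k\log (2k)\log(en/k))$ random rows of a bounded orthonormal matrix suffice, which matches the lower bound of B{\l}asiok et al.\ \cite{BLLMR} for the Walsh matrix. Sparse mixing was introduced in this setting by Nelson, Price and Wootters \cite{NPW}. With $\log^{6.5}n$ terms per measurement, they obtained $O(\eps^{-2}k\log n\log^2(k\log n))$ rows. The question behind their work is the subject of this paper:

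\medskip
\emph{How sparse can the mixing be if the result is to embed all sparse vectors in the optimal dimension?}
\medskip

\subsection{Main results}

Our main theorem concerns a version of CountSketch \cite{CW13} whose buckets have equal size.

\begin{definition}[Balanced hashing]\label{d:hash}
Let $M=mB$. Choose a uniformly random partition of $[M]$ into buckets $\cB_1,\dots,\cB_m$ of size $B$, and independent uniform signs $\sigma_1,\dots,\sigma_M$. The \emph{balanced hashing matrix} $S\in\R^{m\times M}$ is given by $(Sf)_i=\sum_{t\in\cB_i}\sigma_tf_t$.
\end{definition}

The matrix $S$ has one non-zero entry per column. Nevertheless, on any matrix with bounded entries it reaches the Gaussian dimension. Below, $\eps,\delta\in(0,1/2]$, $\mu\ge1$, and $C,c>0$ are absolute constants.

\begin{theorem}[Hashing at the Gaussian dimension]\label{t:hash}
Let $A\in\C^{M\times n}$ have entries of modulus at most $\mu$, and suppose that $\eps_k(M^{-1/2}A)\le1$. Let $S$ be an $m\times M$ balanced hashing matrix with
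\[
m\ \ge\ C\mu^2\eps^{-2}\,k\log\frac{en}{k\delta}.
\]
Then, with probability at least $1-\delta$, we have $\eps_k(M^{-1/2}SA)\le\eps_k(M^{-1/2}A)+\eps$.
\end{theorem}

The matrix $A$ is deterministic, and there is no condition on the bucket size. If $m\le M$ does not divide $M$, one can append zero rows to $A$; the proof then changes only in its constants. So every restricted isometry with bounded entries can be compressed to the optimal number of rows. This applies to the partial circulant matrices of \cite{KMR}, and to the full Fourier matrix, for which $SAx$ costs one FFT and $n$ additions.

\begin{remark}
The buckets have to be balanced. Suppose that the $n$ rows of the Walsh matrix are hashed independently into $n/2$ buckets. With high probability some bucket receives $\Omega(\log n/\log\log n)$ rows. Testing on the $k=cn$ largest coordinates of their signed sum shows that $\eps_k$ is unbounded.
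\end{remark}

Combining Theorem \ref{t:hash} with sampling answers the question above. Given a random vector $X$, let $\Psi_{m,B}(X)$ be the matrix with rows
\[
\frac1{\sqrt{mB}}\sum_{l=1}^B\sigma_{il}X_{il}^\top,\qquad i\in[m],
\]
where the $X_{il}$ are independent copies of $X$ and the $\sigma_{il}$ are independent signs. This is the construction of \cite{NPW}. If $X$ is a random row of a matrix $F$, then $\Psi_{m,B}(X)$ is $F$ multiplied by a matrix with at most $B$ non-zeros per row.

\begin{theorem}[The trade-off between dimension and sparsity]\label{t:tradeoff}\leavevmode
\begin{enumerate}
\item Let $X\in\C^n$ satisfy $\E XX^*=I$ and $\|X\|_\infty\le\mu$. Then $\eps_k(\Psi_{m,B}(X))\le\eps$ with probability at least $1-\delta$, provided that
\[
m\ \ge\ C\mu^2\eps^{-2}\,k\log\frac{en}{k\delta}\cdot\Big(1+\frac{\log(2\mu k/\eps)}{B}\Big).
\]
\item Let $X$ be a uniformly random row of the $n\times n$ Walsh matrix with $\pm1$ entries, let $2\le k\le n/2$, and let $\eps\le1/4$. If $mB\le c\,\eps^{-2}k\log k\log(n/k)$, then $\eps_k(\Psi_{m,B}(X))>\eps$ with probability at least $c$.
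\end{enumerate}
\end{theorem}

Every matrix with $\eps_k\le1/2$ and $k\ge2$ has $m=\Omega(k\log(en/k))$ rows \cite[Chapter 10]{FR}. Hence, for small constant $\eps$ and $\delta$, the number of rows needed for the Walsh system is
\[
m=\Theta\Big(k\log\frac nk\cdot\Big(1+\frac{\log k}{B}\Big)\Big)\qquad\text{for all }B\ge1\text{ and }2\le k\le n/2 .
\]
Moreover, for every $\eps\in[1/k,1/4]$, the least sparsity that gives the Gaussian dimension is $B=\Theta(\log k)$. It depends on neither $n$ nor $\eps$. Table \ref{tab} compares this with prior work.

\begin{table}[ht]
\begin{tabular}{r||l|l}
Reference & Non-zeros per row $B$ & Dimension $m$\\\hline\hline
\cite{NPW} & $\log^{6.5}n$ & $k\log n\log^2(k\log n)$\\
\cite{HR} & $1$ & $k\log^2k\log n$\\
\cite{BIK} & $1$ & $k\log k\log(en/k)$\\\hline
Theorem \ref{t:tradeoff} & any $B$ & $k\log(en/k)\,(1+\log(k)/B)$\\
Theorem \ref{t:tradeoff} & $\log k$ & $k\log(en/k)$
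\end{tabular}
\vspace{2mm}
\caption{Restricted isometries built from a bounded orthonormal matrix, for constant $\eps$, $\delta$ and $\mu$, up to constant factors.}\label{tab}
\end{table}

\subsection{Subspace embeddings}

The same argument applies to a single subspace.

\begin{theorem}[One subspace]\label{t:subspace}
Let $U\in\R^{n\times d}$ have orthonormal columns and rows $u_1,\dots,u_n$.
\begin{enumerate}
\item Suppose that $\|u_t\|^2\le\mu^2d/n$ for all $t$. If $S$ is an $m\times n$ balanced hashing matrix with $m\ge C\mu^2\eps^{-2}d\log(2/\delta)$, then $\|U^\top S^\top SU-I\|\le\eps$ with probability at least $1-\delta$.
\item Let $X=u_t/\sqrt{p_t}$ with probability $p_t$, where $p_t\ge\|u_t\|^2/(\mu^2d)$, and let $\Psi=\Psi_{m,B}(X)$. If $m\ge C\mu^2\eps^{-2}d\,(\log(2/\delta)+\log(2d)/B)$, then $\|\Psi^\top\Psi-I\|\le\eps$ with probability at least $1-\delta$.
\end{enumerate}
\end{theorem}

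Part (2) is the leverage score sparsified embedding with independent rows from \cite{CDDR}. For constant $\mu$ and $\delta$, it lowers the row sparsity proved there from $O(\log^4(d)/\eps^4)$ to $O(\log d)$. Our dependence on $\mu$ and $\delta$ is weaker than in \cite{CDDR}, where $\mu$ affects only the sparsity and $\log(1/\delta)$ is added to $d$.

\subsection{Application to Kashin splittings}

Kashin \cite{Kas} proved that $\R^n$ is the orthogonal sum of two subspaces of half the dimension, on each of which the normalized $\ell_1$ and $\ell_2$ norms are equivalent. One may ask for the two subspaces to be spanned by elements of a given bounded orthonormal basis. This is possible up to logarithmic factors \cite{Tal98,GMPT}. As Bourgain observed (see \cite{GMPT}), a factor $\sqrt{\log n}$ is unavoidable for the Walsh basis: any half of the characters contains an affine subspace of cardinality $\Omega(\log n)$. We show that the loss disappears if each spanning vector may use two basis elements.

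\begin{theorem}[Kashin splitting by pairs]\label{t:kashin}
Let $n$ be even, and let $\varphi_1,\dots,\varphi_n$ be an orthonormal basis of $\R^n$ with $\|\varphi_t\|_\infty\le\mu/\sqrt n$. Take a uniformly random perfect matching of $[n]$ and independent signs $\sigma_t$, and set
\[
E_\pm=\operatorname{span}\{\sigma_t\varphi_t\pm\sigma_{t'}\varphi_{t'}:\ t<t'\text{ are matched}\}.
\]
Then $\R^n=E_+\oplus E_-$ is an orthogonal decomposition, and with probability at least $0.9$,
\[
\frac{c}{\mu\sqrt{\log(e\mu)}}\,\|x\|\ \le\ \frac{\|x\|_1}{\sqrt n}\ \le\ \|x\|\qquad\text{for all }x\in E_+\cup E_-.
\]
\end{theorem}

\subsection{Overview of techniques}

We have to bound $Q(f)=\|Sf\|^2-\|f\|^2$ over the vectors $f=Ax$. Put $\Theta\approx k\log(en/k)$ and $\Lambda=M/\Theta$. Describing $f$ to accuracy $\eta$ in $\ell_\infty$ takes about $\Theta/\eta^2$ bits, times a logarithmic cost for naming coordinates. Chaining then pays for that logarithm and for each of the $\log k$ scales. We can afford neither.

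Our starting point is a mirror descent encoding in which all scales share one budget. Such a budget suffices to analyze plain sampling, where one logarithm remains and is necessary. Three further ideas remove the last logarithm for hashing.

First, coordinates larger than a fixed power of $\Lambda$ rarely share a bucket. Each collision costs as much probability, up to a constant in the exponent, as naming a coordinate costs bits. The two logarithms cancel, so the colliding coordinates have total energy $O(\Theta)$. A large coordinate that dominates its bucket contributes almost nothing to $Q$, and we may truncate $f$.

Second, only $O(\log\Lambda)$ scales remain after truncation. By pigeonhole, every window of $c\log\Lambda$ scales contains one at which $f$ has a description of length $O(\Theta/\eta^2)$, with no logarithm. These scales depend on $f$, and they give a chain with a \emph{constant} number of links.

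Third, a link can still place much of its energy in a few buckets, where a union bound fails. There we use the linear dependence of $f$ on $x$, which bounds the contribution of any small set of buckets.

\subsection{Related work}

Bounds for sampled Fourier matrices were developed in \cite{CT06,RV08,Bou14,HR,BIK}. Multiscale approximation of $Ax$ goes back to Bourgain \cite{Bou14} and Haviv and Regev \cite{HR}, and covering numbers were derived from online algorithms by Zhang \cite{Zha}. Burstein, Iosevich and Krause \cite{BIK} obtained the sharp sampling bound by entropic descent. Our Lemma \ref{l:code} is a descent argument of this kind. We claim no novelty for that idea, or for the case $B=1$ of Theorem \ref{t:tradeoff} at fixed $\eps$. Our lower bound adapts the second moment argument of \cite{BLLMR}.

The separate treatment of heavy and light contributions is in the tradition of Kahn and Szemer\'edi \cite{FKS}. Tikhomirov \cite{Tik} applied level-set entropy to sparse embeddings of one subspace. Hashing on incoherent sets was studied in \cite{BDN,CFS}, with logarithmic losses or with stronger assumptions on the coherence. The fast restricted isometries of \cite{AR,JPSSS} have the optimal dimension, and they run in nearly linear time for $k$ up to about $\sqrt n$.

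\section{Preliminaries}\label{s:prelim}

\paragraph{\textit{Notation}} We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_{L^u}$ for moments. The relation $a\lesssim b$ means $a\le Cb$. We make no attempt to optimize constants. A \emph{scale} is a number $2^j$ with $j\ge0$ an integer. The symbol $\sigma$ denotes a vector of independent uniform signs, and $P_J$ is the projection onto the coordinates in $J$. We use the standard fact that the norm of a Hermitian form on a space of real dimension $d$ is at most twice its maximum modulus on a $1/4$-net of the sphere, and that such a net of size $9^d$ exists.

\medskip
\paragraph{\textit{Concentration}} We rely on the following known results.

\begin{lemma}[{\cite[Theorems 4.12 and 4.7]{LT}, \cite{RV13}}]\label{l:rad}
Let $Y\subset\R^M$ be finite, let $Z=\max_{y\in Y}|\ip{\sigma,y}|$, and let $v\ge1$.
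\begin{enumerate}
\item If the $\psi_t$ are $1$-Lipschitz and vanish at $0$, then $\E\max_{y\in Y}|\sum_t\sigma_t\psi_t(y_t)|\le2\E Z$.
\item $\Pb(Z>2\E Z+C\sqrt v\max_{y\in Y}\|y\|)\le e^{-v}$.
\item If $G$ is symmetric with zero diagonal, then $\Pb(|\sigma^\top G\sigma|>C(\sqrt v\|G\|_F+v\|G\|))\le e^{-v}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Negative association \cite{JP}]\label{l:na}
Permute the entries of a fixed real vector uniformly at random. If $F_1,\dots,F_m$ are non-negative, coordinatewise non-decreasing functions of disjoint sets of positions, then $\E\prod_iF_i\le\prod_i\E F_i$.
\end{lemma}

\begin{lemma}[\cite{Bous}, \cite{Tro}]\label{l:iid}
Let $X_1,\dots,X_M$ be independent copies of $X$.
\begin{enumerate}
\item Let $Z=\max_\phi|\sum_t\phi(X_t)-M\E\phi(X)|$, over finitely many functions with $0\le\phi\le K$ and $\E\phi(X)\le1$. Then $\Pb(Z>C(\E Z+\sqrt{MKv}+Kv))\le e^{-v}$ for $v\ge1$.
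\item If $\E XX^\top=I_d$ and $\|X\|^2\le K$, then $\Pb(\|\frac1M\sum_tX_tX_t^\top-I\|>\eps)\le2de^{-\eps^2M/(3K)}$.
\end{enumerate}
\end{lemma}

\paragraph{\textit{Regular pairs}} The next definition covers both sparse vectors and subspaces.

\begin{definition}\label{d:regular}
Let $\cA\subset\R^n$, let $T\subset\R^n$ be finite, and let $1\le K\le\Theta$. The pair $(\cA,T)$ is \emph{$(\Theta,K)$-regular} if $\log|T|\le\Theta$ and there is a differentiable $\Phi:\R^n\to[0,\infty)$ with $\Phi(0)=0$ such that, for all $a\in\cA$, $x\in T$, $z\in\R^n$ and $s\in\R$,
\begin{equation}\label{e:regular}
\ip{a,x}^2\le K,\qquad \Phi(z+sa)\le\Phi(z)+s\ip{\nabla\Phi(z),a}+\frac{s^2}2,\qquad|\ip{z,x}|\le\Phi(z)+\Theta .
\end{equation}
\end{definition}

\begin{lemma}\label{l:examples}
Let $T$ be a set of unit vectors with $\log|T|\le\Theta$.
\begin{enumerate}
\item If $\cA=\{a\in\R^d:\|a\|^2\le\mu^2d\}$ and $\Theta\ge\mu^2d$, then $(\cA,T)$ is $(\Theta,\mu^2d)$-regular.
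\item If $\cA=[-\mu,\mu]^n$, the vectors in $T$ are $k$-sparse, and $\Theta\ge\mu^2k\log(6n/k)$, then $(\cA,T)$ is $(\Theta,\mu^2k)$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on $\ip{a,x}^2$ are immediate. For (1), take $\Phi(z)=\|z\|^2/(2\mu^2d)$. For (2), take
\[
\Phi(z)=\mu^2k\,\log\Big(\frac1{2n}\sum_{j,\pm}\exp\Big(\frac{\pm z_j}{\mu^2\sqrt k}\Big)\Big).
\]
The second derivative of $\Phi$ in direction $a$ is $\mu^2k$ times the variance of a random variable with values $\pm a_j/(\mu^2\sqrt k)$, so it is at most $1$. Given $x\in T$, define a probability vector by
$p_{j,\pm}=\max(\pm x_j,0)/\sqrt k+(1-\|x\|_1/\sqrt k)/(2n)$. The Gibbs variational inequality and Jensen's inequality give
\[
\frac{\ip{z,x}-\Phi(z)}{\mu^2k}\le\sum_{j,\pm} p_{j,\pm}\log(2np_{j,\pm})\le\log\Big(2n\sum_{j,\pm} p_{j,\pm}^2\Big)\le\log\Big(\frac{4n}k+2\Big)\le\log\frac{6n}k.
\]
Since $\Phi$ is even, the same bound holds for $-x$.
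\end{proof}

\section{Analysis of Balanced Hashing}\label{s:hash}

This section proves the following general form of Theorem \ref{t:hash}.

\begin{theorem}\label{t:general}
Let $(\cA,T)$ be $(\Theta,K)$-regular, and let $a_1,\dots,a_M\in\cA$. Suppose that the vectors $f_x=(\ip{a_t,x})_{t\in[M]}$ satisfy $\|f_x\|^2\le M$ for all $x\in T$. If $S$ is an $m\times M$ balanced hashing matrix with $m\ge\Theta$, then with probability at least $1-Ce^{-\Theta/K}$,
\[
\max_{x\in T}\big|\|Sf_x\|^2-\|f_x\|^2\big|\le CM\sqrt{\Theta/m}.
\]
\end{theorem}

Throughout, we set
\[
\Lambda=M/\Theta,\qquad u=\Theta/K,\qquad\Delta=M\sqrt{\Theta/m}.
\]
Then $u\ge1$, $B\le\Lambda$, and $\Delta=\sqrt{B\Theta M}=\Theta\sqrt{B\Lambda}\ge B\Theta$. Summing over scales $\eta$, we have
\begin{equation}\label{e:scales}
\sum_{\eta\le\sqrt K}e^{-\Theta/\eta^2}\le\sum_{j\ge0}e^{-4^ju}\lesssim e^{-u}.
\end{equation}
Define the symmetric bilinear form
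\[
Q(f,g)=\ip{Sf,Sg}-\ip{f,g}=\sum_{i=1}^m\ \sum_{t\ne t'\in\cB_i}\sigma_t\sigma_{t'}f_tg_{t'},\qquad Q(f)=Q(f,f).
\]
Our goal is $\max_x|Q(f_x)|\lesssim\Delta$. Since $|Q(f_x)|\le BM\le\Lambda\Delta$ always holds, we may assume that $\Lambda$ exceeds a large absolute constant.

\subsection{Width and multiscale encoding}

The two lemmas in this subsection use only regularity and $\Lambda\ge1$.

\begin{lemma}[Width]\label{l:width}
Let $w\in\R^M$, and let $\psi$ be $1$-Lipschitz with $\psi(0)=0$. Then
$\E\max_{x\in T}|\sum_t\sigma_tw_t\psi((f_x)_t)|\lesssim\sqrt\Theta\,\|w\|$.
\end{lemma}

\begin{proof}
Let $z=\sum_t\sigma_tw_ta_t$. Apply the second inequality in \eqref{e:regular} to one summand at a time. The linear terms have mean zero, so $\E\Phi(sz)\le s^2\|w\|^2/2$. The third inequality gives $s\,\E\max_x|\ip{z,x}|\le s^2\|w\|^2/2+\Theta$ for $s>0$. Optimizing over $s$ proves the claim when $\psi$ is the identity. The general case follows from Lemma \ref{l:rad}(1) with $\psi_t(y)=w_t\psi(y/w_t)$ for $w_t\neq0$.
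\end{proof}

\begin{lemma}[Encoding]\label{l:code}
For every scale $\eta$ there is a countable set $\Omega_\eta$ of \emph{records}, where each record $\omega$ has a length $b(\omega)\ge0$ and a vector $g(\omega)\in\R^M$. There are also maps $\omega_\eta:T\to\Omega_\eta$ such that, with $b_\eta(x)=b(\omega_\eta(x))$ and $\lambda_\eta=\log(4\Lambda\eta^4)$:
\begin{enumerate}
\item $\|f_x-g(\omega_\eta(x))\|_\infty\le\eta$, and $\omega_\eta(x)$ determines $\omega_{\eta'}(x)$ for $\eta'\ge\eta$;
\item $\sum_{\omega\in\Omega_\eta}e^{-b(\omega)}\le1$;
\item $\sum_\eta\eta^2b_\eta(x)/\lambda_\eta\le8\Theta$ for every $x\in T$.
\end{enumerate}
For $\eta\ge\sqrt K$ there is a single record, with $b=0$ and $g=0$.
\end{lemma}

\begin{proof}
Fix $x$, start from $z=0$, and go through the scales $\eta<\sqrt K$ in decreasing order. At scale $\eta$, as long as some $t$ has $|\ip{a_t,x-\nabla\Phi(z)}|>\eta$, take the smallest such $t$ and replace $z$ by $z\pm\eta a_t$, using the sign of that inner product. By \eqref{e:regular}, the quantity $\Theta+\Phi(z)-\ip{z,x}$ is non-negative, and each update lowers it by at least $\eta^2-\eta^2/2$. It starts at $\Theta$. So the numbers $\tau_\eta$ of updates satisfy
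\begin{equation}\label{e:budget}
\sum_\eta\eta^2\tau_\eta\le2\Theta.
\end{equation}

A record at scale $\eta$ consists of one finite multiset of signed indices for each scale $\eta'\in[\eta,\sqrt K)$. It determines a vector $z$, and we put $g(\omega)_t=\ip{a_t,\nabla\Phi(z)}$. Let $\omega_\eta(x)$ list the updates made up to the end of scale $\eta$. The stopping rule gives (1). If the multisets of $\omega$ have sizes $\tau_{\eta'}$, set
\[
b(\omega)=\sum_{\eta\le\eta'<\sqrt K}\big(\lambda_{\eta'}\tau_{\eta'}+\Theta(\eta')^{-4}\big).
\]
The sum of $e^{-\lambda_\eta\tau}$ over all multisets of signed indices, where $\tau$ is the size, equals
$(1-e^{-\lambda_\eta})^{-2M}\le\exp(4Me^{-\lambda_\eta})=\exp(\Theta\eta^{-4})$. This proves (2).

If $\eta'=2^j\eta$, then $\lambda_{\eta'}/\lambda_\eta\le1+2j$, because $\lambda_\eta\ge\log4$. Hence the sum in (3) is at most
\[
\sum_{\eta'}(\eta')^2\tau_{\eta'}\sum_{j\ge0}4^{-j}(1+2j)+\frac{16}{15}\,\Theta\sum_\eta\eta^{-2}\le6\Theta+2\Theta,
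\]
by \eqref{e:budget}.
\end{proof}

The set $I_\eta(x)=\{t:|g(\omega_\eta(x))_t|>2\eta\}$ is determined by the record, and
\begin{equation}\label{e:container}
\{t:|(f_x)_t|>3\eta\}\subset I_\eta(x)\subset\{t:|(f_x)_t|>\eta\}.
\end{equation}

\subsection{Removing the large coordinates}

Let $\bar f_x$ be $f_x$ with every coordinate truncated to the interval $[-\Lambda^5,\Lambda^5]$.

\begin{lemma}\label{l:spikes}
With probability at least $1-Ce^{-u}$ over the partition, $|Q(f_x)-Q(\bar f_x)|\lesssim\Delta$ for all $x\in T$ and all choices of signs.
\end{lemma}

\begin{proof}
For $I\subset[M]$, let $\operatorname{col}(I)$ be $|I|$ minus the number of buckets that meet $I$. Fix a scale $\eta\in[\Lambda^4,\sqrt K)$ and a set $I$ with $|I|\le M/\eta^2$. Reveal the buckets of the elements of $I$ one at a time. After $j$ elements, the next one joins an occupied bucket with conditional probability at most $j(B-1)/(M-j)\le jB/M\le B/\eta^2$. Therefore
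\[
\E\,\eta^{\operatorname{col}(I)}\le(1+B/\eta)^{|I|}\le\exp(MB\eta^{-3})\le\exp(\Theta\eta^{-5/2}),
\]
where we used $MB\le\Theta\Lambda^2\le\Theta\sqrt\eta$.

By \eqref{e:container}, every $I_\eta(x)$ has size at most $M/\eta^2$. Put $v_\eta=u+\log_2(\sqrt K/\eta)$. Markov's inequality and Lemma \ref{l:code}(2) show that, with probability at least $1-\sum_\eta e^{-v_\eta}\ge1-Ce^{-u}$,
\[
\operatorname{col}(I_\eta(x))\,\log\eta\le b_\eta(x)+\Theta\eta^{-5/2}+v_\eta\qquad\text{for all $x\in T$ and $\eta\in[\Lambda^4,\sqrt K)$.}
\]
For these scales, $\lambda_\eta\le5\log\eta$. Also $\sum_\eta\eta^2v_\eta\lesssim Ku=\Theta$. Thus Lemma \ref{l:code}(3) gives
\begin{equation}\label{e:collisions}
\sum_{\eta\ge\Lambda^4}\eta^2\operatorname{col}(I_\eta(x))\lesssim\Theta.
\end{equation}

Fix $f=f_x$. In each bucket, call one coordinate of largest modulus the \emph{leader} and the others \emph{followers}. Let $R$ be the set of buckets whose leader exceeds $\Lambda^5$ in modulus, so that $|R|\le M\Lambda^{-10}$. We claim that the followers in these buckets satisfy $\sum f_t^2\lesssim\Theta$.

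The followers with $|f_t|\le6\Lambda^4$ contribute at most $36\Lambda^8B|R|\le36\Theta$. Any other follower has $3\eta<|f_t|\le6\eta$ for a scale $\eta\ge\Lambda^4$. Both it and its leader then lie in $I_\eta(x)$, so there are at most $\operatorname{col}(I_\eta(x))$ followers of this size. The claim follows from \eqref{e:collisions}.

Consider a bucket with leader value $y$ and vector of followers $r$. Its contribution to $Q(f)$, and also its contribution to $Q(\bar f_x)$, has modulus at most
\[
2|y|\|r\|_1+\|r\|_1^2\le2\sqrt B\,|y|\|r\|+B\|r\|^2 .
\]
By Cauchy--Schwarz and the claim, the sum over $R$ is $O(\sqrt{BM\Theta}+B\Theta)=O(\Delta)$. On all other buckets, $f$ and $\bar f_x$ coincide.
\end{proof}

\subsection{A chain of constant length}

Set
\[
\cF=\{\bar f_x:x\in T\}\cup\{0\},\qquad\rho=\Lambda^{1/32},\qquad\cD=\{1\}\cup\{\text{scales }\alpha<\min(\sqrt K,\Lambda^5)\}.
\]
Every $\alpha\in\cD$ satisfies $\alpha^2\le K$ and $\alpha\le\Lambda^5$, and $|\cD|\lesssim\log\Lambda$.

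\begin{lemma}\label{l:chain}
There are deterministic sets $\cG_\alpha\subset\cF$, indexed by scales, with $\log|\cG_\alpha|\lesssim\Theta/\alpha^2$ for $\alpha\in\cD$ and $\cG_\alpha=\{0\}$ for $\alpha\notin\cD$, that have the following property. For each $x\in T$ there are scales $1=\alpha_0<\alpha_1<\dots<\alpha_{160}$ and vectors $h_j\in\cG_{\alpha_j}$ such that
\[
h_0=\bar f_x,\qquad h_{160}=0,\qquad\alpha_{j+1}\le\rho^2\alpha_j,\qquad\|h_j-h_{j+1}\|_\infty\le4\alpha_{j+1}.
\]
\end{lemma}

\begin{proof}
For $1\le j\le160$, the window $[\rho^j,\rho^{j+1})$ contains at least $c\log\Lambda$ scales, and $\lambda_\eta\lesssim\log\Lambda$ for each of them. By Lemma \ref{l:code}(3), the window contains a scale $\alpha_j$ with $b_{\alpha_j}(x)\le C_1\Theta/\alpha_j^2$, where $C_1$ is an absolute constant.

Let $\cG_1=\cF$. For $\alpha\in\cD\setminus\{1\}$, consider the records in $\omega_\alpha(T)$ of length at most $C_1\Theta/\alpha^2$. For each of them choose one $x'\in T$ with that record, and put $\bar f_{x'}$ in $\cG_\alpha$. Lemma \ref{l:code}(2) gives $\log|\cG_\alpha|\le C_1\Theta/\alpha^2$.

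Let $j\ge1$. If $\alpha_j\in\cD$, let $h_j$ be the element chosen for the record $\omega_{\alpha_j}(x)$. Otherwise let $h_j=0$. In both cases $\|\bar f_x-h_j\|_\infty\le2\alpha_j$, which gives the bound on the differences. Finally, $\alpha_{160}\ge\Lambda^5$, so $h_{160}=0$.
\end{proof}

For $\alpha\in\cD$, define the set of links
\[
\cR_\alpha=\Big\{h-g:\ h\in\cG_\alpha,\ g\in\textstyle\bigcup_{\beta>\alpha}\cG_\beta,\ \|h-g\|_\infty\le4\rho^2\alpha\Big\}.
\]
At most $K/\alpha^2\le\Theta/\alpha^2$ scales $\beta\in\cD$ exceed $\alpha$, so $\log|\cR_\alpha|\lesssim\Theta/\alpha^2$. Writing $Q(h_j)-Q(h_{j+1})=2Q(h_{j+1},h_j-h_{j+1})+Q(h_j-h_{j+1})$ and summing over $j$, we get
\begin{equation}\label{e:telescope}
Y:=\max_{f\in\cF}|Q(f)|\le160\,(2Y_1+Y_2),
\end{equation}
where
\begin{align*}
Y_1&=\max\big\{|Q(g,h-g)|:\ \beta\in\cD,\ g\in\cG_\beta,\ h\in\cF,\ \|h-g\|_\infty\le4\beta\big\},\\
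Y_2&=\max\big\{|Q(r)|:\ \alpha\in\cD,\ r\in\cR_\alpha\big\}.
\end{align*}

We will bound both terms using the following consequence of Lemmas \ref{l:width} and \ref{l:rad}(2). Let $\cR\subset\cF-\cF$ consist of vectors with $\|r\|_\infty\le\nu$. Then for every $w\in\R^M$ and $v\ge1$,
\begin{equation}\label{e:linear}
\Pb\Big(\max_{r\in\cR}\Big|\sum_t\sigma_tw_tr_t\Big|>C\|w\|\big(\sqrt\Theta+\nu\sqrt v\big)\Big)\le e^{-v}.
\end{equation}
We also note that if $Z\ge0$ and $\Pb(Z>D(1+v/u))\lesssim e^{-v}$ for all $v\ge0$, then $\|Z\|_{L^u}\lesssim D$. In the rest of this section, $L^u$ norms are taken over the signs with the partition fixed, and $i(t)$ denotes the bucket containing $t$.

\subsection{The cross terms}

\begin{lemma}\label{l:cross}
For every partition, $\|Y_1\|_{L^u}\lesssim\sqrt{B\Theta}\,\big(M+\|Y\|_{L^u}\big)^{1/2}$.
\end{lemma}

\begin{proof}
If $J$ is a uniformly random subset of $[M]$, then $Q(g,r)=4\,\E_J\ip{SP_Jg,SP_{J^c}r}$. By Minkowski's inequality, it suffices to fix $J$ and bound the corresponding maximum $Y_J$ of $|\ip{SP_Jg,SP_{J^c}(h-g)}|$.

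Condition on the signs in $J$, and let $D=\max_{g\in\cF}\|SP_Jg\|$. For a fixed $g\in\cG_\beta$ we have
\[
\ip{SP_Jg,SP_{J^c}r}=\sum_{t\notin J}\sigma_tw_tr_t,\qquad w_t=(SP_Jg)_{i(t)},\qquad\|w\|\le\sqrt B\,D .
\]
Apply \eqref{e:linear} with $\nu=4\beta$ and with $\log|\cG_\beta|+\Theta/\beta^2+v$ in place of $v$. Take a union bound over $g$, and then over $\beta$ using \eqref{e:scales}. Since $\beta^2\log|\cG_\beta|\lesssim\Theta$ and $\beta^2\le K$, with conditional probability at least $1-Ce^{-v}$ we have
\[
Y_J\lesssim\sqrt B\,D\,\big(\sqrt\Theta+\sqrt{Kv}\big)\lesssim\sqrt{B\Theta}\,D\,(1+v/u).
\]
Hence $\|Y_J\|_{L^u}\lesssim\sqrt{B\Theta}\,\|D\|_{L^u}$. The vector $SP_Jg$ is the conditional expectation of $Sg$ given the signs in $J$, and $\|Sg\|^2\le M+Y$ for $g\in\cF$. Jensen's inequality now gives $\|D\|_{L^u}\le(M+\|Y\|_{L^u})^{1/2}$.
\end{proof}

\subsection{The links}

For $\alpha\in\cD$, set
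\[
\nu_\alpha=4\rho^2\alpha,\qquad\kappa_\alpha=16\alpha^2\sqrt{B\Lambda},\qquad q=\kappa_\alpha/\nu_\alpha^2=\sqrt{B\Lambda}/\rho^4 .
\]
Then $\kappa_\alpha\ge16B$ and $\Lambda^{3/8}\le q\le\Lambda$. Each $r\in\cR_\alpha$ has $\|r\|_\infty\le\min(\nu_\alpha,2\sqrt K)$ and $\|r\|^2\le4M$. Define
\[
e_i(r)=\sum_{t\in\cB_i}r_t^2,\qquad o_i(r)=\sum_{t\ne t'\in\cB_i}r_t^2r_{t'}^2 .
\]
Call bucket $i$ \emph{heavy} for $r\in\cR_\alpha$ if $e_i(r)>\kappa_\alpha$, and \emph{light} otherwise.

\begin{lemma}\label{l:partition}
With probability at least $1-Ce^{-u}$ over the partition, the following hold for all $\alpha\in\cD$ and $r\in\cR_\alpha$, with an absolute constant $C_2\ge1$:
\begin{enumerate}
\item at most $N_\alpha:=C_2\Theta/(\alpha^2q)$ buckets are heavy for $r$;
\item $\sum_i\min(o_i(r),\kappa_\alpha^2)\lesssim\alpha^2BM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\alpha$ and $r$, and drop them from the notation. We apply Lemma \ref{l:na} to the vector $(r_t^2)$, together with the bound $e^y\le1+(e-1)y$ for $y\in[0,1]$. First,
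\[
\Pb(e_i>\kappa)\le e^{-q}\,\E e^{e_i/\nu^2}\le e^{-q}\big(1+4(e-1)/\nu^2\big)^B\le e^{-q+7B/\nu^2}\le e^{-q/2}.
\]
The number $N$ of heavy buckets therefore satisfies
\[
\log\E e^{qN/4}\le me^{-q/4}\le\Theta\Lambda\exp(-\Lambda^{3/8}/4)\lesssim\Theta\Lambda^{-10}\le\Theta/\alpha^2 .
\]
Next, $\E o_i\le\frac{B(B-1)}{M(M-1)}\|r\|^4\le16B^2$. Since $o_i$ is non-decreasing in each $r_t^2$,
\[
\log\E\exp\Big(\kappa^{-2}\sum_i\min(o_i,\kappa^2)\Big)\le16(e-1)\,mB^2/\kappa^2 .
\]
Apply Markov's inequality to both quantities with failure probability $|\cR_\alpha|^{-1}e^{-\Theta/\alpha^2}$. This gives
\[
qN\lesssim\Theta/\alpha^2,\qquad\sum_i\min(o_i,\kappa^2)\lesssim mB^2+\kappa^2\Theta/\alpha^2\lesssim\alpha^2BM .
\]
A union bound over $r$, and over $\alpha$ using \eqref{e:scales}, finishes the proof.
\end{proof}

\begin{lemma}\label{l:links}
If the partition satisfies the conclusions of Lemma \ref{l:partition}, then $\|Y_2\|_{L^u}\lesssim\Delta$.
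\end{lemma}

\begin{proof}
Let $v\ge0$. We split $Q(r)$ into the contributions of the light and heavy buckets.

\emph{Light buckets.} Their contribution is $\sigma^\top G\sigma$, where $G$ is block diagonal with zero diagonal and does not depend on the signs. We have $\|G\|\le\kappa_\alpha$. On light buckets $o_i\le e_i^2\le\kappa_\alpha^2$, so Lemma \ref{l:partition}(2) gives $\|G\|_F^2\lesssim\alpha^2BM$. Apply Lemma \ref{l:rad}(3) with $\log|\cR_\alpha|+\Theta/\alpha^2+v$ in place of $v$, and take a union bound. With probability at least $1-Ce^{-v}$, for all $\alpha$ and $r$,
\[
|\sigma^\top G\sigma|\lesssim\sqrt{BM(\Theta+Kv)}+\sqrt{B\Lambda}\,(\Theta+Kv)\lesssim\Delta(1+v/u).
\]

\emph{Heavy buckets.} If $N_\alpha<1$, there are none. Otherwise put $N=\lfloor N_\alpha\rfloor$. Since $\Lambda$ is large, $N\le\Theta\le m$. Moreover,
\begin{equation}\label{e:few}
\nu_\alpha^2N\lesssim\Theta\rho^4/q\le\Theta\Lambda^{-1/4},\qquad m/N\lesssim\Lambda\alpha^2q\le\Lambda^{12}.
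\end{equation}
The set $R$ of heavy buckets contributes at most $\sum_{i\in R}e_i(r)+\|P_RSr\|^2$ in modulus. The first term is at most $NB\nu_\alpha^2\lesssim B\Theta$.

For the second term, take a $1/2$-net of the unit sphere of each $N$-dimensional coordinate subspace of $\R^m$, and let $\mathcal N$ be the union of these nets. By \eqref{e:few}, $\log|\mathcal N|\le N\log(5em/N)\lesssim N\log\Lambda$. We have
\[
\|P_RSr\|\le2\max_{y\in\mathcal N}|\ip{y,Sr}|,\qquad\ip{y,Sr}=\sum_t\sigma_ty_{i(t)}r_t,
\]
and the weight vector $(y_{i(t)})_t$ has norm $\sqrt B$. Apply \eqref{e:linear} to $\cR_\alpha$, with $\nu=\min(\nu_\alpha,2\sqrt K)$ and with $CN\log\Lambda+v$ in place of $v$. As $N\ge1$, this pays for a union bound over both $y\in\mathcal N$ and $\alpha\in\cD$. With probability at least $1-e^{-v}$, for all $\alpha$ and $r$,
\[
\|P_RSr\|^2\lesssim B\big(\Theta+\nu_\alpha^2N\log\Lambda+Kv\big)\lesssim B\Theta(1+v/u),
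\]
where we used \eqref{e:few} again.

Since $B\Theta\le\Delta$, the two cases give $\Pb(Y_2>C\Delta(1+v/u))\lesssim e^{-v}$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:general} and \ref{t:hash}}

\begin{proof}[Proof of Theorem \ref{t:general}]
Fix a partition satisfying the conclusions of Lemmas \ref{l:spikes} and \ref{l:partition}. These fail with probability $O(e^{-u})$. By \eqref{e:telescope} and Lemmas \ref{l:cross} and \ref{l:links},
\[
\|Y\|_{L^u}\lesssim\Delta+\sqrt{B\Theta}\,\big(M+\|Y\|_{L^u}\big)^{1/2}.
\]
Solving this inequality gives $\|Y\|_{L^u}\lesssim\Delta+B\Theta\lesssim\Delta$. By Markov's inequality, $Y\lesssim\Delta$ with probability at least $1-e^{-u}$ over the signs. Lemma \ref{l:spikes} transfers the bound from $\bar f_x$ to $f_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hash}]
Let $T$ be the union of $1/4$-nets of the unit spheres of the $\binom nk$ coordinate subspaces of $\C^n$. Then $\log|T|\lesssim k\log(en/k)$. View $T$ as a set of $2k$-sparse vectors in $\R^{2n}$.

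Each of the maps $x\mapsto\operatorname{Re}(Ax)/\sqrt2$ and $x\mapsto\operatorname{Im}(Ax)/\sqrt2$ is given by a real matrix with entries in $[-\mu,\mu]$, and it sends $T$ into the ball of radius $\sqrt M$. By Lemma \ref{l:examples}(2), Theorem \ref{t:general} applies to both maps with
\begin{equation}\label{e:params}
K=2\mu^2k,\qquad\Theta=C'\mu^2k\log\frac{en}{k\delta},
\end{equation}
where $C'$ is a large absolute constant. Since $S$ is real, adding the two conclusions gives $|\|SAx\|^2-\|Ax\|^2|\le\eps M/2$ on $T$, with probability at least $1-\delta$. Passing from the nets to the spheres costs a factor $2$.
\end{proof}

\section{Analysis of Sparse Sampling}\label{s:sampling}

Let $M=mB$, and let $A$ have independent rows distributed as $X^\top$. The rows are exchangeable, so $\Psi_{m,B}(X)$ has the same law as $M^{-1/2}SA$, where $S$ is an independent balanced hashing matrix. For the upper bounds it remains to control $A$.

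\subsection{Proof of Theorem \ref{t:tradeoff}(1)}

For sparse vectors and fixed $\eps$, the next lemma has the order obtained in \cite{BIK}. We derive it from Lemma \ref{l:code} to make the dependence on $\eps$ explicit.

\begin{lemma}\label{l:sampling}
Let $(\cA,T)$ be $(\Theta,K)$-regular. Let $X_1,\dots,X_M$ be independent copies of a random vector $X\in\cA$ with $\E\ip{X,x}^2\le1$ for all $x\in T$. If $M\ge C\eps^{-2}\Theta\log(2K/\eps)$, then with probability at least $1-e^{-\Theta/K}$,
\[
Z:=\max_{x\in T}\Big|\sum_t\ip{X_t,x}^2-M\,\E\ip{X,x}^2\Big|\le\eps M .
\]
\end{lemma}

\begin{proof}
Let $\Lambda=M/\Theta$ and $L=\log(4\Lambda K^2)$. Condition on the sample, and apply Lemma \ref{l:code} with $a_t=X_t$. For scales $2\le\eta\le\sqrt K$, let $J_\eta(x)=I_\eta(x)\setminus\bigcup_{\eta'>\eta}I_{\eta'}(x)$, and let $J_1(x)$ contain all remaining indices. These sets partition $[M]$, and $J_\eta(x)$ is determined by $\omega_\eta(x)$. By \eqref{e:container}, we have $|(f_x)_t|\le6\eta$ on $J_\eta(x)$, and
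\[
\sum_\eta\eta^2|J_\eta(x)|\le\|f_x\|^2+M .
\]

The function $\psi(y)=\min(y^2,36\eta^2)$ is $12\eta$-Lipschitz. For a fixed set $J$ and $v\ge1$, Lemmas \ref{l:width} and \ref{l:rad}(2) show that, with probability at least $1-e^{-v}$,
\[
\max_{x\in T}\Big|\sum_{t\in J}\sigma_t\psi((f_x)_t)\Big|\lesssim\eta\sqrt{|J|}\,\big(\sqrt\Theta+\eta\sqrt v\big).
\]
Use this for the set determined by each record $\omega\in\omega_\eta(T)$, with $b(\omega)+\Theta/\eta^2+v$ in place of $v$. There are $O(L)$ scales $\eta\le\sqrt K$, and $\sum_\eta\eta^2b_\eta(x)\le8\Theta L$. By Lemma \ref{l:code}(2), \eqref{e:scales} and Cauchy--Schwarz, with probability at least $1-Ce^{-v}$ we have
\[
\Big|\sum_t\sigma_t(f_x)_t^2\Big|\lesssim\big(\|f_x\|^2+M\big)^{1/2}(\Theta L+Kv)^{1/2}\qquad\text{for all }x\in T.
\]
Integrate this tail bound, and note that $\|f_x\|^2\le M+Z$. Symmetrization and Jensen's inequality give $\E Z\lesssim\sqrt{\Theta L\,(M+\E Z)}$. Hence $\E Z\lesssim M(\sqrt{L/\Lambda}+L/\Lambda)$. The assumption on $M$ makes $L/\Lambda$ an arbitrarily small multiple of $\eps^2$. We conclude by Lemma \ref{l:iid}(1) with $v=\Theta/K$.
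\end{proof}

To prove Theorem \ref{t:tradeoff}(1), apply Lemma \ref{l:sampling} to the real and imaginary parts of $Ax$, with the net and the parameters \eqref{e:params} from the proof of Theorem \ref{t:hash}. The assumed lower bound on $mB$ gives $\eps_k(M^{-1/2}A)\le\eps/2$ with probability at least $1-\delta/2$. Conditionally on this event, the assumed lower bound on $m$ allows us to apply Theorem \ref{t:hash} with $\eps/2$ and $\delta/2$. \qed

\subsection{Proof of Theorem \ref{t:tradeoff}(2)}

Rounding $k$ down to a power of two changes only the constants. So let $n=2^L$ and $k=2^\ell$ with $1\le\ell\le L-1$. Put $\theta=4\eps\le1$, and assume that
\begin{equation}\label{e:smallM}
M\theta^2/k\le\ell(L-\ell)/8 .
\end{equation}
The rows of $A$ are indexed by independent uniform points $\xi_1,\dots,\xi_M\in\F_2^L$. For a subspace $W\subset\F_2^L$ of dimension $\ell$ and a point $s\in\F_2^L$, consider the coset $\Gamma=s+W^\perp$ and the $k$-sparse unit vector $x_\Gamma=k^{-1/2}\sum_{y\in W}(-1)^{\ip{s,y}}e_y$. Then $\|Ax_\Gamma\|^2=kN_\Gamma$, where $N_\Gamma$ is the number of samples in $\Gamma$. Let
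\[
p=\frac{1+\theta}{k+\theta}\ge\frac{1+\theta/3}k,\qquad\mathcal E=\{\max_\Gamma N_\Gamma\ge Mp\}.
\]
We show that $\Pb(\mathcal E)\ge1/640$. If $Mp\le1$, then $\mathcal E$ always holds, so assume $Mp>1$.

Define a second law $\Pb_1$ as follows. Choose $W$ and $s$ uniformly, and then draw the samples independently with density $(1+\theta\mathbf 1_\Gamma)/(1+\theta/k)$. Under $\Pb_1$, the count $N_\Gamma$ is binomial with parameters $M$ and $p$. A binomial variable with mean greater than $1$ is at least its mean with probability at least $1/4$ \cite{GM}. Thus $\Pb_1(\mathcal E)\ge1/4$.

Let $\mathcal L=d\Pb_1/d\Pb$. For independent random cosets $\Gamma$ and $\Gamma'$,
\[
\E\mathcal L^2=\E_{\Gamma,\Gamma'}\Big(1+\theta^2\,\frac{|\Gamma\cap\Gamma'|/n-k^{-2}}{(1+\theta/k)^2}\Big)^M .
\]
If $\dim(W\cap W')=\ell-r$, then the cosets meet with probability $2^{-(\ell-r)}$, and in that case $|\Gamma\cap\Gamma'|/n=2^{-r}/k$. The integrand is at most $1$ if the cosets are disjoint or $r=\ell$.

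Now let $0\le r\le\min(\ell-1,L-\ell)$. The number of $j$-dimensional subspaces of $\F_2^a$ lies between $2^{j(a-j)}$ and $4\cdot2^{j(a-j)}$. A union bound over the $(\ell-r)$-dimensional subspaces of $W$ gives
\[
\Pb\big(\dim(W\cap W')=\ell-r\big)\le16\cdot2^{-(\ell-r)(L-\ell-r)} .
\]
Set $D_r=(\ell-r)(L-\ell-r+1)$. Then $D_r\ge\ell(L-\ell)/(r+1)^2$ and $D_r\ge\ell-r$. Since $(r+1)^22^{-r}\le9/4$, assumption \eqref{e:smallM} gives $M\theta^22^{-r}/k\le9D_r/32\le D_r(\log2)/2$. Therefore
\[
\E\mathcal L^2\le1+16\sum_r2^{-D_r}\exp(M\theta^22^{-r}/k)\le1+16\sum_{j\ge1}2^{-j/2}\le40 .
\]
By Cauchy--Schwarz, $\Pb(\mathcal E)\ge\Pb_1(\mathcal E)^2/\E\mathcal L^2\ge1/640$.

On $\mathcal E$, choose $\Gamma$ with $N_\Gamma\ge Mp$, without looking at the signs. Then
\[
\|\Psi_{m,B}(X)x_\Gamma\|^2\ge1+\tfrac43\eps+Q/M,
\]
where $Q$ is a polynomial of degree two in the signs with mean zero. Bonami's inequality $\|Q\|_{L^4}\le3\|Q\|_{L^2}$ \cite[Theorem 9.21]{OD} and H\"older's inequality give $\E|Q|\ge\|Q\|_{L^2}/9$. Since $\E\max(Q,0)=\E|Q|/2$, it follows that $\Pb(Q\ge0)\ge1/324$. So the distortion exceeds $\eps$ with probability at least an absolute constant. \qed

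\subsection{Proof of Theorem \ref{t:subspace}}

Let $T$ be a $1/4$-net of the unit sphere of $\R^d$, and set $K=\mu^2d$ and $\Theta=C'\mu^2d\log(2/\delta)$. For (1), apply Theorem \ref{t:general} and Lemma \ref{l:examples}(1) with $a_t=\sqrt n\,u_t$. For (2), note that $\E XX^\top=I$ and $\|X\|^2\le\mu^2d$. Since $M=mB\ge C\mu^2\eps^{-2}d\log(2d/\delta)$, Lemma \ref{l:iid}(2) gives $\|M^{-1}A^\top A-I\|\le\eps/2$ with probability at least $1-\delta/2$. Conditionally on this event, apply Theorem \ref{t:general} with $a_t=X_t/\sqrt2$. \qed

\section{Analysis of Kashin Splittings}\label{s:kashin}

\subsection{Proof of Theorem \ref{t:kashin}}

The orthogonality of $E_+$ and $E_-$ and the upper bound on $\|x\|_1$ are immediate. Let $k=\lfloor c'n/(\mu^2\log(e\mu))\rfloor$ for a small absolute constant $c'$. If $k=0$, the lower bound follows from $\|x\|_1\ge\|x\|$. So assume $k\ge1$.

Let $A$ have rows $\sqrt n\,\varphi_t^\top$, so that $\eps_k(n^{-1/2}A)=0$. The matching and the signs define a balanced hashing matrix $S$ with $B=2$ and $m=n/2$, and the kernel of $\Psi=n^{-1/2}SA$ is $E_-$. By the choice of $k$, Theorem \ref{t:hash} gives $\eps_k(\Psi)\le1/2$ with probability at least $0.95$.

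The rest is the usual argument. For $x\in E_-$, sort the coordinates by decreasing modulus and cut $x$ into blocks $x_0,x_1,\dots$ of $k$ coordinates each. Then $\sum_{j\ge1}\|x_j\|\le\|x\|_1/\sqrt k$. Since $\Psi x=0$,
\[
\|x_0\|\le\sqrt2\,\|\Psi x_0\|\le\sqrt2\sum_{j\ge1}\|\Psi x_j\|\le\sqrt3\sum_{j\ge1}\|x_j\| .
\]
Hence $\|x\|\le3\|x\|_1/\sqrt k$, which is the required bound on $E_-$. Flipping the sign of the larger index in every pair preserves the distribution and exchanges $E_+$ with $E_-$. So the bound also holds on $E_+$ with probability at least $0.95$, and a union bound completes the proof. \qed

\end{document}
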